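\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bw}{\mathbf w}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bra}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Sharp global well-posedness and renormalization]{Sharp global well-posedness and renormalization for the higher-order KdV-type flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $j\ge3$ the periodic equation
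\[\pt u+(-1)^{j+1}\px^{2j+1}u+\tfrac12\px(u^2)=0\]
is globally well-posed in $H^s(\T)$ if and only if $s\ge-j$. Global well-posedness was known for $s\ge-\frac j2$, and local well-posedness for $s\ge-j+\frac12$. We then continue the flow below $H^{-j}$, globally in time, by removing a divergent translation. For Gaussian data and $j\ge4$, this gives almost sure global solutions at every regularity above $-j-\frac14$, and this threshold is also sharp. The proof combines a quadratic normal form with an auxiliary parabolic equation, which absorbs the interactions that remain unbounded.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns real-valued solutions of the higher-order KdV-type equation
\begin{equation}\label{eq:kdv}
\left\{\begin{array}{ll}
\pt u+(-1)^{j+1}\px^{2j+1}u+\frac12\px(u^2)=0,&(t,x)\in\R\times\T,\\
u(0,x)=f(x),
\end{array}\right.
\end{equation}
where $\T=\R/2\pi\mathbb Z$. The cases $j=1,2$ are the KdV and Kawahara equations. Smooth data give global smooth solutions, which conserve the mean, the $L^2$ norm and the Hamiltonian. We say that \eqref{eq:kdv} is \emph{globally well-posed in $H^s$} if, for every $T>0$, the solution map on smooth data extends to a continuous map $H^s\to C([-T,T];H^s)$. Such an extension is unique.

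\subsection{Global well-posedness}
Local well-posedness was obtained by Gorsky and Himonas \cite{GH} for $s\ge-\frac12$ and by Hirayama \cite{Hi} for $s\ge-\frac j2$. Kato \cite{Ka} ($j=2$) and Yan, Jiang, Li and Huang \cite{YJLH} ($j\ge2$) reached $s\ge-j+\frac12$, and showed that the solution map is not $C^3$ below this exponent. The I-method gives global well-posedness for $s\ge-\frac j2$. This is due to Colliander et al. \cite{CKSTT} for $j=1$, to Kato \cite{Ka} for $j=2$, and to Hong and Kwak \cite{HK} for $j\ge3$. For KdV, complete integrability leads to the optimal range $s\ge-1$; see Kappeler and Topalov \cite{KT} and Molinet \cite{Mo}.

Our first two results give the optimal range in the theorem of Hong and Kwak.

\begin{theorem}\label{thm:gwp}
Let $j\ge3$ and $s\ge-j$. Then \eqref{eq:kdv} is globally well-posed in $H^s(\T)$. Moreover, $\|u(t)\|_{H^{-j}}\le C(1+|t|+\|f\|_{H^{-j}})^C$ with $C=C(j)$.
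\end{theorem}

\begin{theorem}\label{thm:ill}
Let $j\ge3$, $s<-j$ and $f\in H^s(\T)$. There are smooth $f_n\to f$ in $H^s$ and times $t_n\to0$ such that the corresponding solutions satisfy $|\wh u_n(t_n,1)|\to\infty$.
\end{theorem}

We write $u=w+B(w,w)+r$, where $B$ is a normal form in the sense of Shatah \cite{Sh}; see also \cite{BIT}. We choose $B$ so that the quadratic terms left in the equation conserve a negative Sobolev norm exactly. Some high-to-low interactions remain unbounded. We put them into a strongly damped equation for $r$, and return the damping term to the equation for $w$, much as in continuous data assimilation \cite{AOT}. Then $w$ is a rotation of the Fourier coefficients of its initial value, plus a term smoother by more than one derivative. Absorbing resonances into the phase is an idea of Takaoka and Tsutsumi \cite{TT}. It was used for the modified Kawahara equation by Kwak \cite{Kw}, and for KdV below $H^{-1/2}$ by McConnell and Oh \cite{MO}. Our energy estimate uses the symmetrization of \cite{CKSTT}.

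\subsection{Renormalization}
The same decomposition applies to rougher data. Put
\[\de=\tfrac1{20}\ \text{ if }j=3,\qquad \de=\tfrac14\ \text{ if }j\ge4.\]
For $f$ of mean zero define
\[\|f\|_{\mathcal F^\gamma}=\sup_{k\ne0}|k|^{\gamma-j}|\wh f(k)|,\qquad v(f)=\frac{j-1}{2j+1}\sum_{k\neq0}\frac{|\wh f(k)|^2}{k^{2j}},\]
and let $\mathcal N(f)$ be $(\px^{-j}f)^2$ minus its mean.

\begin{theorem}\label{thm:ren}
Let $j\ge3$ and $\frac12-\de<\gamma\le\frac12$. Let $f_n$ be smooth with mean zero. Suppose that $f_n$ converges in $\mathcal F^\gamma$ and $\mathcal N(f_n)$ converges in $H^{-1}$. Then the translated solutions $u_n(t,x-v(f_n)t)$ converge in $L^2([-T,T];H^{-j-\de})$ for every $T$. The limit depends only on $\lim f_n$ and $\lim\mathcal N(f_n)$.
\end{theorem}

Let $\xi_k$, $k\ge1$, be independent standard complex Gaussians, let $\xi_{-k}=\overline{\xi_k}$, and put
\begin{equation}\label{eq:gauss}
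f_n=\sum_{0<|k|\le n}|k|^{j-\alpha}\xi_ke^{ikx}.
\end{equation}
Almost surely, $f=\lim f_n$ belongs to $H^s$ exactly when $s<-j+\alpha-\frac12$. For $\alpha\le\frac12$ we have $f\notin H^{-j}$ and $v(f_n)\to\infty$.

\begin{theorem}\label{thm:random}
Let $j\ge3$, and let $u_n$ be the solution with data \eqref{eq:gauss}. Almost surely, the following hold for every $T>0$.

{\rm(a)} If $\frac12-\de<\alpha\le\frac12$, then $u_n(t,x-v(f_n)t)$ converges in $C([-T,T];H^{-j-\de})$.

{\rm(b)} If $\alpha\le\frac14$, then $\sup_n\sup_{0\le t\le T}|\wh u_n(t,1)|=\infty$. Hence no spatial translates of $u_n$ converge in $C([0,T];\mathcal D')$.
\end{theorem}

For $j\ge4$ the threshold is therefore exactly $\alpha=\frac14$. For $j=3$ we do not settle the range $\frac14<\alpha\le\frac9{20}$. A divergent translation also appears for mKdV below $L^2$; see Kappeler and Molnar \cite{KM}. Splitting a random solution into an explicit part and a smoother part goes back to Bourgain \cite{B96}. Part (b) reflects the variance blowup discussed by Oh and Tzvetkov \cite{OT}.

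\subsection{Notations}
We set $\wh f(k)=\frac1{2\pi}\int_\T e^{-ikx}f\,dx$ and $\|f\|=\|\wh f\|_{\ell^2}$. After a Galilean transformation and the replacement of $u$ by $-u/2$, we deal with mean-zero solutions of
\begin{equation}\label{eq:norm}
\pt u=Lu+\px(u^2),\qquad L=(-1)^j\px^d,\quad d=2j+1.
\end{equation}
The symbol of $L$ is $ik^d$, and we write $\wt u=e^{-tL}u$. By the symmetry $(t,x)\mapsto(-t,-x)$, we only consider $t\ge0$.

Throughout, $j\ge3$, $K$ is a large dyadic number, and
\[\la=j+\de,\quad \nu=j-1-\de,\quad \kappa=j+\tfrac12+2\de,\quad \ep=10^{-3},\quad N_*=K^{1+\frac1{4\de}}.\]
The space $X$ is either $H^{-j}$, or $\mathcal F^\gamma$ with $\frac12-\de<\gamma\le\frac12$. In both cases $X\subset H^{-\la}$. Implicit constants depend only on $j$ and $\gamma$ unless otherwise indicated. The sign $\lessapprox$ also allows a fixed power of the logarithm of the largest dyadic number present.

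Put $\bra k=K+|k|$ and $\|f\|_s=\|\bra k^s\wh f\|_{\ell^2}$. For $s=-\la$ we use instead the equivalent norm $\|f\|_{-\la}^2=\sum\mu(k)|\wh f(k)|^2$. Here $\mu(k)=K^{-2\la}\mu_1(k/K)$, where $\mu_1$ is smooth, even and positive, equals $1$ on $[-1,1]$, and equals $|k|^{-2\la}$ outside $[-2,2]$. Dyadic frequencies start at $K$: $f_K$ is the part of $f$ with $|k|\le K$, and for $N>K$, $f_N$ is the part with $N/2<|k|\le N$.

The term with \emph{multiplier} $m$ is the mean-zero function with Fourier coefficients
\[\sum_{k_1+\dots+k_n=k}m(k_1,\dots,k_n)\wh w(k_1)\cdots\wh w(k_n),\qquad k\neq0.\]
We write $M$ and $N_i$ for the dyadic sizes of $\bra k$ and $\bra{k_i}$, and $k_{12}=k_1+k_2$, etc. When estimating a symmetric multiplier we take $|k_1|\ge\dots\ge|k_n|$. A \emph{symbol of size} $\mathfrak m$ is a smooth function that is $O(\mathfrak m)$ and gains $\bra{k_i}^{-1}$ from each derivative in $k_i$. The resonance function is
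\[\Om(k_1,\dots,k_n)=k_1^d+\dots+k_n^d-(k_1+\dots+k_n)^d.\]

Section \ref{sec:alg} constructs the decomposition and bounds its multipliers. Section \ref{sec:multi} contains the multilinear estimates. Theorem \ref{thm:gwp} is proved in Section \ref{sec:gwp}, and the other theorems in Section \ref{sec:below}.

\section{Algebraic analysis}\label{sec:alg}
We start from a known factorization.

\begin{lemma}[\cite{Hi}; {\cite[Lemma 2.1]{HK}}]\label{lem:factor}
We have $\Om(k_1,k_2)=-k_1k_2k_{12}Q(k_1,k_2)$, where $Q$ is a homogeneous polynomial with $|Q|\sim\max|k_i|^{2j-2}$. Also, $|\Om(k_1,k_2,k_3)|\sim|k_{12}k_{13}k_{23}|\max|k_i|^{2j-2}$.
\end{lemma}

Put $b^0(k_1,k_2)=k_{12}/\Om(k_1,k_2)=-1/(k_1k_2Q)$ and $\beta=4(j-1)$. Let $|l|\gg|k|>0$. The identity $\Om(-l,l+k)=-\Om(l,k)$ and the binomial formula give, for a constant $c$,
\begin{equation}\label{eq:expand}
(l+k)b^0(-l,l+k)=-kb^0(l,k)=\frac{l^{1-2j}}d\Big(1-(j-1)\frac kl+c\frac{k^2}{l^2}+O\Big(\frac{|k|^3}{|l|^3}\Big)\Big).
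\end{equation}
Since $b^0(l,-l)=l^{-2j}/d$, it follows that
\begin{equation}\label{eq:key}
2k\big(b^0(l,k)+b^0(-l,k)\big)-\beta kb^0(l,-l)=O(|k|^3l^{-2j-2}).
\end{equation}
This cancellation determines the speed of the translation.

\begin{lemma}\label{lem:b}
There are real symmetric functions $b$ and $y$ on $\R^2$, with $b$ even, $y$ odd and $\Om b+y=k_{12}$, that have the following properties.

{\rm(a)} They are symbols of sizes $N_1^{1-2j}N_2^{-1}$ and $N_1$, respectively. If $|k_1|,|k_2|\le K/2$, then $b=0$. If $N_2\gg K$, then $y=0$ and $b=b^0$.

{\rm(b)} If $|l|\gg\bra k$, then $b(l,k)+b(-l,k)=O(l^{-2j})$ and $y(l,k)+y(-l,k)=O(K)$.

{\rm(c)} If $k_1+k_2+k_3=0$, then $\sum_{\rm cyc}\mu(k_3)y(k_1,k_2)=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth even function of $k/K$, equal to $0$ for $|k|\le K$ and to $1$ for $|k|\ge2K$. On the plane $k_1+k_2+k_3=0$, put
\[y^0=k_{12}(1-\chi(k_1)\chi(k_2)),\qquad \rho=\sum_{\rm cyc}\mu(k_3)y^0(k_1,k_2).\]
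The function $\rho$ vanishes if $\max|k_i|\le K$, if $\min|k_i|\ge2K$, or if $k_1k_2k_3=0$. In particular $\rho/\Om$ is smooth. Choose $\phi$ on this plane, smooth away from $0$, even, homogeneous of degree zero and symmetric in $k_1,k_2$, such that $\sum_{\rm cyc}\phi=1$ and $|k_3|\sim\max|k_i|$ on its support. Define
\[y=y^0-\frac{\phi\rho}{\mu(k_3)},\qquad b=\chi(k_1)\chi(k_2)b^0+\frac{\phi\rho}{\mu(k_3)\Om}.\]
Then (c) holds. The two corrections are supported in $N_2\lesssim K$, and they are symbols of sizes $K$ and $N_1^{-2j}$. For $N_1\lesssim K$ this follows by scaling. For $N_1\gg K$ it follows from $\rho=(1-\chi(k_2))(k_{12}\mu(k_{12})-k_1\mu(k_1))$. Together with \eqref{eq:expand}, this proves (a) and (b).
\end{proof}

Note that $|b|\lesssim(N_1N_2)^{-j}$. Let $B$ be the bilinear map with multiplier $b$, let $Y=Y(w)$ have multiplier $iy$, and let $A$ be the linear operator with symbol $\bra k^{2j}$. Define
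\begin{gather*}
q=B(w,w),\qquad \Gamma=\Gamma(w)=\sum_lb(l,-l)|\wh w(l)|^2,\\
S=2\px(wq)-2B(w,Y)-\beta\Gamma\px w,\qquad U=\px(q^2)-2B(w,S)-\beta\Gamma\px q,\\
V=2\px(qr)-4B(w,\px(wr))-\beta\Gamma\px r.
\end{gather*}

\begin{lemma}\label{lem:system}
Let $\Gamma_0\in\R$, and let $u$ be a smooth solution of
\begin{equation}\label{eq:u}
\pt u=Lu+\px(u^2)-\beta\Gamma_0\px u.
\end{equation}
For smooth $w$, put $r=u-w-q$ and $g=\beta(\Gamma(w)-\Gamma_0)$. If
\begin{equation}\label{eq:w}
(\pt-L)w=g\px w+Y+S+2\px(wr)+Ar,
\end{equation}
then
\begin{equation}\label{eq:r}
(\pt-L+A)r=F:=U+V+\px(r^2)+g\px r-2B(w,Ar).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Om b+y=k_{12}$, we have $(\pt-L)q=\px(w^2)-Y+2B(w,(\pt-L)w)$. Insert $u=w+q+r$ into \eqref{eq:u} and use $2B(w,\px w)=\px q$.
\end{proof}

The symmetric multiplier of $S$ is $im_3$, where
\begin{gather*}
m_3=m_3^*-\frac{2+\beta}3\,k\sum_{\rm cyc}1_{k_{23}=0}\,b(k_2,k_3),\\
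m_3^*=\frac23\sum_{\rm cyc}\big(kb(k_2,k_3)-b(k_1,k_{23})y(k_2,k_3)\big).
\end{gather*}
Let $S^{\rm nr}$ be the part of $S$ with $k_{12}k_{13}k_{23}\ne0$. The rest has Fourier coefficients $i\theta_k(w)\wh w(k)$, where $\theta_k=\theta_k^0-\beta k\Gamma$ is real and
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta^0_k(w)=4\sum_l\tau(l,k)|\wh w(l)|^2-3m_3^*(k,-k,k)|\wh w(k)|^2,\\
\tau(l,k)=kb(l,k)-b(-l,l+k)y(l,k).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:m3}
{\rm(a)} For $n\ge0$, $|\nabla^nm_3^*|\lesssim MN_2^{1-2j}N_3^{-1}\min(M,N_3)^{-n}$. The function $\tau$ is an odd symbol of size $\bra l^{1-2j}$.

{\rm(b)} $|m_3|\lesssim M\min(M,N_2)N_2^{-2j}N_3^{-1}$.

{\rm(c)} If $|l|\gg\bra k$, then $|m_3(l,-l,k)|\lesssim|k|^3l^{-2j-2}$. Moreover, $|\theta_k(w)|\lesssim\bra k^{1+2\de}\|w\|_{-\la}^2$.
\end{lemma}

\begin{proof}
On the support of $y(k_2,k_3)$, one frequency is $O(K)$ and $\bra{k_{23}}\sim\max(\bra{k_2},\bra{k_3})$. So each product of $b$ and $y$ in $m_3^*$ is a symbol of size $N_1^{2-2j}N_2^{-1}$ supported in $N_3\lesssim K$. Now (a) follows from Lemma \ref{lem:b}.

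The terms with an indicator function satisfy (b). By (a), it remains to bound $m_3^*$ when $M\ll N_1\sim N_2$. Suppose first that $N_3\lesssim M$, so that $|k_{12}|\lesssim M$. Lemma \ref{lem:b} gives
\[b(k_1,k_3)+b(k_2,k_3)=O(MN_1^{-2j}N_3^{-1}),\qquad y(k_1,k_3)+y(k_2,k_3)=O(M).\]
Both $b(k_1,k_{23})$ and $b(k_2,k_{13})$ equal $d^{-1}k_1^{-2j}(1+O(M/N_1))$, and (b) follows. If $N_3\gg M$, then $m_3^*=\frac23k\sum_{\rm cyc}b^0(k_2,k_3)$. When $k=0$ the sum is $-\sum k_i/\sum k_i^d=0$. Its derivative in $k_1$ is $O(N_1^{-2j}N_3^{-1})$, and (b) follows again.

For $|l|\gg\bra k$ we have $b(-l,l+k)=-k/\Om(l,k)$, so $\tau(l,k)=kb^0(l,k)$. Thus $3m_3(l,-l,k)$ is the left side of \eqref{eq:key}. For $|l|\lesssim\bra k$, (b) gives $|m_3(l,-l,k)|\lesssim\bra k\bra l^{-2j}$. These two facts prove (c).
\end{proof}

The next lemma is the counting argument behind Bourgain's $L^4$ estimate \cite{B93}.

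\begin{lemma}\label{lem:count}
Let $n\in\{4,5\}$ and $f_i\ge0$. Sum over the integers with $\sum k_i=0$, $\max|k_i|\sim N$, $\min|k_i|\le M$ and $|\sum k_i^d|\le\sigma$. Then
\[\sum\prod_{i=1}^nf_i(k_i)\lesssim(1+\sigma N^{1-2j})M^{\frac{n-4}2}\prod_{i=1}^n\|f_i\|_{\ell^2}.\]
\end{lemma}

\begin{proof}
Let $h\ne0$ be an integer. If $\max(|x|,|h-x|)\sim N$, the derivative of $x^d+(h-x)^d$ has size $|h||2x-h|N^{2j-2}$. This is $\gtrsim N^{2j-1}$ when $|2x-h|\ge1$. Hence, among such integers $x$ and uniformly in $z$,
\begin{equation}\label{eq:sep}
\#\{x:|x^d+(h-x)^d-z|\le\sigma\}\lesssim1+\sigma N^{1-2j}.
\end{equation}
Order the frequencies, so that $|k_1|\sim|k_2|\sim N$. If $n=5$, fix $k_5$ at the cost $M^{1/2}$. For each value of $k_{13}$ with $k_{13}k_{24}\ne0$, apply Schur's test in $(k_1,k_2)$, using \eqref{eq:sep}. Then sum over $k_{13}$ by Cauchy--Schwarz. At most two values of $k_{13}$ remain, and Cauchy--Schwarz handles them directly.
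\end{proof}

Let $im_4$ be the symmetric multiplier of $U$, and put $\overline m_4=|m_4|(N_1N_2N_3N_4)^j$ and $J=\max(M,N_4)$. Both $m_3$ and $m_4$ vanish unless $|k_1|\sim N_1$, because $b=0$ near the origin.

\begin{lemma}\label{lem:m4}
{\rm(a)} $\overline m_4\lesssim N_1+N_3^{j-1}J^{2-j}$.

{\rm(b)} If $k_{12}=0$ and $N_3\ll N_1$, then $\overline m_4\lesssim N_3^3N_1^{-2}$.

{\rm(c)} Suppose that $M\ll N_1$, that no two of the $k_i$ have sum zero, and that $|\Om|\le c_0N_1^{2j-1}$ for a small constant $c_0$. Then
\[N_1\lesssim JM^{\frac1{2j}},\qquad \overline m_4\lesssim M^{1+\frac1{2j}}.\]
For fixed $k$ and fixed dyadic sizes with $N_4\gg M$, there are $O(MN_4\log N_1)$ such quadruples.
\end{lemma}

\begin{proof}
(a) The terms $\px(q^2)$ and $\Gamma\px q$ contribute $O(M)$. In $B(w,S)$, let $N'$ and $M'$ be the dyadic frequencies of $w$ and $S$, and put $J'=\max(N',M')\gtrsim J$. Then $|b|N'^j\lesssim M'^{-1}J'^{1-j}$. By Lemma \ref{lem:m3}(b), $|m_3|$ times the $j$th powers of its three input sizes is $O(M'^2\max(M',N_3)^{j-1})$. The product of these bounds is $O(M'+N_3^{j-1}J'^{2-j})$.

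(b) Write $k_1=-k_2=l$. The term $\px(q^2)$ contributes $O(N_3^{2j-1}N_1^{2-2j})$, since $q$ has mean zero. If the first input of $B(w,S)$ is $k_3$ or $k_4$, use Lemma \ref{lem:m3}(c). If it is $\mp l$, use
\[m_3(\pm l,k_3,k_4)=\tfrac23(k\pm l)b(k_3,k_4)+O(N_1^{2-2j}N_4^{-1}).\]
The error again contributes $O(N_3^{2j-1}N_1^{2-2j})$. By \eqref{eq:expand}, the main terms and $-\beta\Gamma\px q$ contribute to $m_4$ exactly $\frac16b(k_3,k_4)$ times the left side of \eqref{eq:key}.

(c) We have $\Om=\Om(k_1,k_2,k_3)+\Om(k-k_4,k_4)$, and the first term has size $\gtrsim N_1^{2j-1}$. For small $c_0$, Lemma \ref{lem:factor} therefore gives
\begin{equation}\label{eq:geom}
|k_{12}k_{13}k_{23}|\lesssim|k|N_1^2(J/N_1)^{2j}.
\end{equation}
If $J\ll N_1$, then $|k_{13}|\sim|k_{23}|\sim N_1$, so $1\le|k_{12}|\lesssim M(J/N_1)^{2j}$. This gives the bound for $N_1$, and also $|k_{12}|,|k_{34}|\lesssim M$ and $N_3\lesssim J$. If $N_4\lesssim M$, the bound for $\overline m_4$ now follows from (a).

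Let $N_4\gg M$, so that $N_1\sim N_2$ and $N_3\sim N_4$. Then $m_4$ is the symmetrization of
\[\big(kb^0(k_1,k_2)-4(k-k_1)b^0(k_1,k-k_1)\big)b^0(k_3,k_4).\]
By \eqref{eq:expand}, we may replace it by the symmetrization $m_4'$ of $4d^{-1}k_1^{1-2j}b^0(k_3,k_4)$, with an error $O(MN_1/N_4)$ in $\overline m_4$. We have $(N_1N_2N_3N_4)^j|\nabla^nm_4'|\lesssim N_1N_4^{-n}$. Being odd and symmetric, $m_4'$ vanishes at all permutations of $(x,-x,x',-x')$.

If $J\ll N_1$, our quadruple is within $O(M)$ of such a point, so $\overline m_4\lesssim MN_1/N_4\lesssim M^{1+1/(2j)}$. If $J\sim N_1$, replace $k_4$ by $k_4-k$, with an error $O(M)$. On the hyperplane $\sum k_i=0$, use the coordinates $k_{12},k_{13},k_{23}$. Since $m_4'$ vanishes on each coordinate plane, \eqref{eq:geom} gives $\overline m_4\lesssim M+N_1^{-2}|k_{12}k_{13}k_{23}|\lesssim M$.

It remains to count. If $|k_{12}|\lesssim M$, choose $k_{12}$ and $k_4$. By \eqref{eq:sep}, $O(1)$ choices of $k_1$ remain. This covers $J\ll N_1$. If $J\sim N_1$, relabel so that $a=k_{12}$ and $a'=k_{13}$ satisfy $|a|\le|a'|\le|k_{23}|$. Then $|aa'|\lesssim|k|N_1$, which allows $O(MN_1\log N_1)$ pairs $(a,a')$. If $|a'|\gtrsim N_1$, the previous count applies. Otherwise $z=|a|+|a'|+|k|\ll N_1$, and
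\[k_1^{1-2j}\Om=dkk_1+\sum_{i=2}^d\binom die_ik_1^{2-i}-k^dk_1^{1-2j},\]
where $e_i=(k-a-a')^i-(-a)^i-(-a')^i=O(|k|N_1z^{i-2})$. The derivative of the right side in $k_1$ is $dk(1+O(z/N_1))$. The left side is $O(1)$, so each pair $(a,a')$ allows $O(1)$ values of $k_1$.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}
Let $P_{>N_*}$ be the projection to $|k|>N_*$, and put
\[\|f\|_*=\|f\|_{-\la}+K^{-\frac14}\|P_{>N_*}f\|_X,\qquad \La(M,N)=NK^\kappa+N^{j-\frac12+4\de}M^{\frac52-\la}.\]
Consider a triple $\bw=(w,r,g)$ on $[0,T]$, where $g$ depends only on $t$. Let $[w]$ and $[r]$ be the least constants such that, for all $t,t'$ and all dyadic $N\ge M$,
\begin{gather*}
\|\wt w_M(t)-\wt w_M(t')\|\le[w]\,(|t-t'|+N^{-d})M^\la\La(M,N),\\
\|r_M(t)\|\le[r]M^{-\la-\ep},\qquad \|\wt r_M(t)-\wt r_M(t')\|\le[r]M^{-\frac12}|t-t'|^{\frac38}.
\end{gather*}
Define
\[\|\bw\|_Z=\sup_t\|w\|_*+K^{-2}\sup_t|g|+[w]+[r].\]
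In this section $\bw$ is smooth, $\|\bw\|_Z\le1$, and $I\subset[0,T]$ is an interval.

A \emph{piece} $\mathcal T$ of a multilinear term is its restriction to a set of frequencies with fixed dyadic sizes. We use $N_i$ for the inputs $w$, and $R$ for an input $r$. Their \emph{amplitudes} are $N_i^\la$ and $R^{-\la-\ep}$. Replace the multiplier by its absolute value, take the norm of the resulting multilinear operator on $\ell^2$, and multiply by the amplitudes. We call the result the \emph{size} $\cS$ of the piece. By Cauchy--Schwarz, the operator norm is at most a constant times the supremum of the multiplier times the square roots of all but two of the dyadic sizes, the output included.

\begin{lemma}\label{lem:avg}
Suppose that $|\Om|\gtrsim\sigma$ on $\mathcal T$. Suppose that, on intervals of length $1/\sigma$, each input $\wt w_{N_i}$ or $\wt r_R$ varies by at most $\varpi$ times its amplitude. Then
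\[\Big\|\int_I\wt{\mathcal T}\,dt\Big\|\lesssim\cS\min(|I|,\sigma^{-1})+\cS\varpi|I|.\]
\end{lemma}

\begin{proof}
The bound $\cS|I|$ is trivial, so let $|I|>1/\sigma$. Replace the inputs $\wt w_{N_i}$ and $\wt r_R$ by step functions with step $1/\sigma$, at the cost $\cS\varpi|I|$. Then integrate $e^{it\Om}$ by parts. The endpoints cost $\cS/\sigma$, and each of the $O(\sigma|I|)$ jumps costs $\cS\varpi/\sigma$.
\end{proof}

The lemma also holds for scalar forms, whose output frequency is zero. We use it mainly in two ways. If all inputs are $w$ and $\Om\ne0$, split into dyadic levels $|\Om|\sim\sigma\lesssim N_1^d$, of sizes $\cS_\sigma$, and put $\cW=\sum_\sigma\cS_\sigma/\sigma$. Then
\begin{equation}\label{eq:avg}
\Big\|\int_I\wt{\mathcal T}\,dt\Big\|\lesssim\cW\min(1,|I|N_1^d)+|I|\,\cW\La(\min_iN_i,N_1).
\end{equation}
If one input is $r$, the others have frequency $\sim N_1$, and $\sigma=N_1^{2j}$, we can take
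\begin{equation}\label{eq:avgr}
\varpi\lesssim N_1^{-2j}\La(N_1,N_1)+R^{\la+\ep-\frac12}N_1^{-\frac{3j}4}.
\end{equation}
The coefficient of $|I|$ in the last term of such a bound is called its \emph{rate}. The trivial bound has rate $\cS$.

\begin{proposition}\label{prop:F}
The function $F$ in \eqref{eq:r} satisfies
\[\Big\|\int_I\wt F_M\,dt\Big\|\lesssim KM^{\nu-2\ep}|I|+M^{-\la-\frac19}\min(1,|I|M^d)^{\frac38}.\]
\end{proposition}

\begin{proof}
Put $\nu'=\frac32+4\de+\frac{1+2\de}{2j}$. Our choice of $\de$ gives $\nu'\le\nu-\frac1{16}$. We show that the rates have sum $\lessapprox KM^{\nu'}$. We also show that the other terms have the form $\cW\min(1,|I|N^d)$, with
\begin{equation}\label{eq:adm}
N\gtrsim M,\qquad\cW\lessapprox M^{-\de-\frac18}N^{-j}.
\end{equation}
As $3d/8<j$, summing in $N$ then proves the proposition. We begin with $U$. Each case excludes the preceding ones.

\textbf{Case I.} $N_3\gg J$. Here $|\Om|\sim N_1^{2j}N_3$ and $\cS\lesssim(\sup\overline m_4)N_1^{3\de}J^{1+\de}N_3^{1/2}$. By Lemma \ref{lem:m4}(a),
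\[\cW\lesssim N_1^{-j-\frac32+3\de}J^{3-j+\de}\lesssim N_1^{-j-\frac34}.\]
So \eqref{eq:adm} holds. The rate is $O(N_1^{1/4-j}K^\kappa+N_1^{-1/4})$, with sum $\lessapprox M^{3/4+2\de}$. In all later cases $N_3\lesssim J$, so $\overline m_4\lesssim N_1$.

\textbf{Case II.} $k_{12}=0$ and $N_3\ll N_1$. By Lemma \ref{lem:m4}(b), $\cS\lesssim M^{1/2}N_3^{3+2\de}N_1^{2\de-2}$. The sizes with $N_3\lesssim M$ have sum $\lessapprox M^{3/2+4\de}$. If $N_3\gg M$, apply Lemma \ref{lem:avg} with $\sigma=N_3^{2j}$ and
\[\varpi\lesssim\min\big(1,N_3^{-2j}\La(N_1,N_1)\big)\lesssim N_1K^\kappa N_3^{-2j}+N_1^{1+\frac32\de}N_3^{-j}.\]
The sums in $N_1$ converge because $\frac72\de<1$. They give \eqref{eq:adm} with $N=N_3$ and $\cW=M^{1/2}N_3^{1-2j+4\de}$, and the rate
\[M^{\frac12}\big(K^\kappa N_3^{2-2j+4\de}+N_3^{2-j+\frac{11}2\de}\big).\]
Its sum is $O(M^{1/2})$.

\textbf{Case III.} $|\Om|>c_0N_1^{2j-1}$. Lemma \ref{lem:count} gives $\cW\lessapprox M^{1/2}N_1^{2-2j+3\de}N_4^\de$. Then \eqref{eq:adm} holds, since $j>\frac{21}8+5\de$. The rate is
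\[\lessapprox M^{\frac12}\big(K^\kappa N_1^{3-2j+4\de}+N_1^{\frac32-j+7\de}\big),\]
with sum $\lessapprox M^{3/2}$.

\textbf{Case IV.} $N_1\lesssim M$. Lemma \ref{lem:count} gives $\cS\lesssim M^{3/2+4\de}$.

\textbf{Case V.} $N_1\gg M$. If two inputs had sum zero, the other two would be $O(|\Om|^{1/(2j)})$ by Lemma \ref{lem:factor}, and we would be in Case II. So Lemma \ref{lem:m4}(c) applies. Put $N'=\max(M,N_*)$, so that $N'^{4\de}\le KM^{4\de}$. If $N_4\lesssim N'$, then $N_3\lesssim N'$ and $N_1\lesssim N'M^{1/(2j)}$. Lemma \ref{lem:count} gives
\[\cS\lesssim M^{\frac32+\frac1{2j}}(N_1N_2N_3N_4)^\de\lesssim KM^{\nu'}.\]

If $N_4\gg N'$, we use $\|P_{>N_*}w\|_X\le K^{1/4}$ and estimate at fixed time. For given $N_1$ there are $O(\log^2M)$ choices of the other sizes. When $X=H^{-j}$, Lemma \ref{lem:count} bounds the total by
\[M^{\frac32+\frac1{2j}}(\log M)^2K^{\frac12}\sum_{N_1\sim N_2>N_*}\|w_{N_1}\|_X\|w_{N_2}\|_X\lesssim KM^{\nu'}.\]
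When $X=\mathcal F^\gamma$, the count in Lemma \ref{lem:m4}(c) bounds a piece by
\[KM^{\frac32+\frac1{2j}}\cdot MN_4^{1-4\gamma}\log N_1.\]
Since $4\gamma>1$ and $2-4\gamma<4\de$, the total is again $O(KM^{\nu'})$.

We turn to $V$. Let $k_3$ be the frequency of $r$, and now put $J=\max(M,R)$. The multiplier is $i$ times
\[(2\cdot1_{k_{12}\neq0}-\beta1_{k_{12}=0})\,kb(k_1,k_2)-2\sum_{a=1,2}(k-k_a)b(k_a,k-k_a).\]
The summand is $O(N_a^{-1}\max(N_a,M)^{2-2j})$. If $N_1\lesssim J$, use Cauchy--Schwarz with the loss $(MR)^{1/2}$ for the first term, and $(N_a\min(M,R))^{1/2}$ for the summand. This gives $\cS\lesssim M^{3/2+2\de}R^{-\ep}$, which suffices.

Let $N_1\gg J$. If $k_{12}=0$, the expression above is the left side of \eqref{eq:key}, and the sizes have sum $O(M^{1+2\de})$. If $k_{12}\ne0$, it is $O(JN_1^{-2j})$ by \eqref{eq:expand}, and $|\Om|\gtrsim N_1^{2j}$. Thus
\[\cS\lesssim JN_1^{2\de}M^{\frac12}R^{\frac12-\la-\ep}\lesssim M^{\frac32}N_1^{2\de},\]
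and $\cS N_1^{-2j}$ satisfies \eqref{eq:adm}. By \eqref{eq:avgr}, the rate is
\[O\big(M^{\frac32}N_1^{\frac32-j+4\de}+M^{\frac12}N_1^{1+2\de-\frac{3j}4}\big),\]
with sum $O(M^{3/2})$.

Finally, a piece of $B(w,Ar)$ has size $O(M^{1/2}(N_1/R)^\de R^{-\ep})$, where $N_1\lesssim\max(M,R)$. The terms $\px(r^2)$ and $g\px r$ have rate $O(M^{3/2})$.
\end{proof}

\begin{proposition}\label{prop:G}
Let $G^0=Y+S^{\rm nr}+2\px(wr)$.

{\rm(a)} If $\mathcal G$ is any of $G^0$, $Ar$, $g\px w$ and $S-S^{\rm nr}$, then for $N\ge M$,
\[\Big\|\int_I\wt{\mathcal G}_M\,dt\Big\|\lesssim K^{-\ep}(|I|+N^{-d})M^\la\La(M,N).\]

{\rm(b)} We have $\|\int_I\wt G^0_M\,dt\|\le(|I|+M^{-2})a_M$, where
\begin{equation}\label{eq:aM}
a_M\lesssim_KM^{\nu-\ep}\ \text{ for all }M,\qquad a_M\lesssim M^{j-\frac12-\ep}\ \text{ for }M>N_*.
\end{equation}
\end{proposition}

\begin{proof}
For $Y$ we have $\cS\lesssim M^{\la+1}K^{\la+1/2}$. If $M\gg K$, then $|\Om|\gtrsim M^{2j}$, and \eqref{eq:avg} gives the rate
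\[M^{2-j+\de}K^{2j+1+3\de}+M^{\frac12+5\de}K^3.\]

For $S^{\rm nr}$ we use Lemma \ref{lem:m3}(b). Suppose that $N_1\sim M$. Then $\cS\lesssim M^{\la+2+2\de}$. If $N_2\ll M$, then $|\Om|\gtrsim M^{2j}$. If $N_2\sim M$, then $|\Om|\gtrsim M^{2j-1}$ and we use Lemma \ref{lem:count}. In both cases $\cW\lessapprox M^{1-j+\de}N_2^{2-j+\de}N_3^{\la-1}$, and the rate is
\[\lessapprox M^{3-j+3\de}K^\kappa+M^{\frac12+5\de}+M^{4-j+6\de}.\]

Suppose that $N_1\gg M$, so that $|\Om|\sim N_1^{2j}|k_{12}|$. The multiplier times the amplitudes is $O(M^2N_3^{\la-1}N_1^{2\de})$. If $N_3\gg M$, use $|k_{12}|\sim N_3$ and the loss $(MN_3)^{1/2}$. Otherwise apply Cauchy--Schwarz for each fixed $k_{12}$, with no loss. In both cases
\[\cW\lessapprox M^{\frac52}N_1^{-j-\frac32+3\de}.\]
Since $7\de<2$, the rates have sum $\lessapprox M^{2-j+3\de}K^\kappa+M^{1/2+7\de}$. Splitting at $N_1=N$ also gives
\begin{equation}\label{eq:hhl}
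\sum\cW\min(1,|I|N_1^d)\lessapprox(|I|+N^{-d})M^{\frac52}N^{j-\frac12+3\de}.
\end{equation}

For $\px(wr)$, the sizes with $R\gtrsim M$ have sum $O(M^{3/2})$. If $R\ll M$, then $\cS\lesssim M^{\la+1}R^{1/2-\la-\ep}$ and $|\Om|\gtrsim M^{2j}$. By \eqref{eq:avgr}, the rate is $O(M^{1-j+\de}\La(M,M)+M^{j/4+1+\de})$.

For (a), use \eqref{eq:avg} and \eqref{eq:hhl} on the pieces of $S^{\rm nr}$ with $N_1\gg M$. Use the trivial bound for everything else, together with $|kg|+|\theta_k|\lesssim K^2M+M^{1+2\de}$. Up to logarithms, each bound is smaller than $(|I|+N^{-d})M^\la\La(M,N)$ by a factor $K^{-\de}$ or $N^{-\de}$.

For (b), every use of \eqref{eq:avg} or \eqref{eq:avgr} above has $\La\gtrsim M^2$. So the term without $|I|$ is $O(M^{-2})$ times the stated rate. For $M\gg K$ we obtain
\[a_M\lessapprox M^{2-j+\de}K^{2j+1+3\de}+M^{\frac12+5\de}K^3+M^{3-j+3\de}K^\kappa+M^{\frac j4+1+\de},\]
and $a_M\lesssim_K1$ otherwise. Every exponent of $M$ here is at most $\nu-\frac3{20}$. If $M>N_*$, then $K\le M^{1/6}$ for $j=3$ and $K\le M^{1/2}$ for $j\ge4$, and each term is at most $M^{j-3/4}$.
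\end{proof}

Propositions \ref{prop:F} and \ref{prop:G} do not use the equations. Their proofs apply to the corresponding multilinear forms with different arguments. Hence they hold for the difference of the terms built from two triples in the unit ball of $Z$, with the additional factor $\|\bw-\bw'\|_Z$.

\begin{proposition}\label{prop:energy}
If $\bw$ satisfies \eqref{eq:w}, then for $t\in[0,T]$,
\[\big|\|w(t)\|_{-\la}^2-\|w(0)\|_{-\la}^2\big|\lesssim(1+T)K^{-\ep}.\]
\end{proposition}

\begin{proof}
The terms $Lw$, $g\px w$ and $S-S^{\rm nr}$ do not contribute. Neither does $Y$, by Lemma \ref{lem:b}(c). Also $\|Ar\|_{-\la}\lesssim K^{-2\de}$. After symmetrization, $\px(wr)$ gives a trilinear form in $(w,w,r)$ whose multiplier is a multiple of $k_1\mu(k_1)+k_2\mu(k_2)$. This is $O(RN_1^{-2\la})$ if $R\ll N_1$, and $O(N_2^{1-2\la})$ otherwise. So the form is $O(K^{3/2-\la})$.

The term $S^{\rm nr}$ gives a form on $k_1+\dots+k_4=0$, $\Om\neq0$. Its multiplier is a multiple of the symmetrization $M_4$ of $\mu(k_4)m_3^*(k_1,k_2,k_3)$. We claim that
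\begin{equation}\label{eq:M4}
(N_1N_2N_3N_4)^\la\,\frac{|M_4|}{|\Om|}\lesssim\frac{N_1^{1+2\de}}{N_1^{2j}N_3}\Big(\frac{N_3}{N_4}\Big)^{\la-2}.
\end{equation}
If $N_3\gg N_4$, then $|\Om|\sim N_1^{2j}N_3$, and we apply Lemma \ref{lem:m3}(b) to each of the four terms. If $N_3\sim N_4$, Lemma \ref{lem:m3}(a) gives
\[(N_1N_2N_3N_4)^\la|\nabla^nM_4|\lesssim N_1^{1+2\de}N_3^{-n}.\]
Since $M_4$ is odd and symmetric, it vanishes when $k_{12}k_{13}k_{23}=0$. We thus gain $|k_{12}|/N_3$ if $N_3\ll N_1$, and $|k_{12}k_{13}k_{23}|/N_1^3$ if $N_3\sim N_1$. As $|k_1|\sim N_1$ on the support, Lemma \ref{lem:factor} yields \eqref{eq:M4}.

It follows that
\[\cW\lessapprox N_1^{1-2j+2\de}(N_3/N_4)^{\la-\frac52}\le N_1^{-j-\frac32+3\de}K^{\frac52-\la}.\]
By \eqref{eq:avg}, the total contribution is $\lessapprox(1+T)(K^{5/2-j+4\de}+K^{-2+7\de})$. Both exponents are at most $-\frac14$.
\end{proof}

\section{Global well-posedness for $j\ge3$}\label{sec:gwp}
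Lemma \ref{lem:b}(a) gives
\[\|B(f_{N_1},h_{N_2})_M\|\lesssim N_1^{1-2j}N_2^{-1}\min(M,N_2)^{\frac12}\|f_{N_1}\|\|h_{N_2}\|\qquad(N_1\ge N_2).\]
Summing, we obtain
\begin{align}
\|B(f,h)\|_s&\lesssim K^{-1}\|f\|_{-\la}\|h\|_s&&(|s|\le\tfrac32),\label{eq:B1}\\
\|B(f,h)\|_{s+1}&\lesssim_s\|f\|_s\|h\|_s&&(s\ge-j).\label{eq:B2}
\end{align}

Given smooth $w_0$, let $u$ be the global smooth solution of \eqref{eq:u} with $\Gamma_0=\Gamma(w_0)$ and $u(0)=w_0+B(w_0,w_0)$. We solve \eqref{eq:w} with $w(0)=w_0$, so that $r(0)=0$ and $g(0)=0$. Put
\[G=G^0+Ar,\qquad\Theta_k(t)=\int_0^t(\theta_k(w)+kg)\,dt'.\]
Let $e^{i\Theta}$ be the operator with symbol $e^{i\Theta_k}$. Then \eqref{eq:w} reads
\begin{equation}\label{eq:zeta}
\wt w=e^{i\Theta}(w_0+\zeta),\qquad \zeta(t)=\int_0^te^{-i\Theta}\wt G\,dt',\qquad \pt\Theta_k=\theta_k^0(w)-\beta k\Gamma_0.
\end{equation}

\begin{proposition}\label{prop:apriori}
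Let $\|w_0\|_*\le\frac18$ and $K^\ep\gg1+T$. Then $\bw$ exists and is smooth on $[0,T]$. It satisfies $\|\bw\|_Z\le1$ and $\|\zeta_M\|\lesssim_KM^{\nu-\ep}$.
\end{proposition}

\begin{proof}
After substituting $r=u-w-q$, equation \eqref{eq:w} becomes $\pt w=(L-A)w+\mathcal R(u,w)$. Here $\mathcal R$ is a polynomial map with tame bounds from $H^s$ to $H^{s-1}$ for $s\ge1$. This semilinear parabolic equation has a smooth local solution, which continues while $\|w\|_1$ stays bounded. By \eqref{eq:B1} and $w=u-r-B(w,w)$, that norm stays bounded while $\|\bw\|_Z\le1$.

The $Z$ norm on $[0,T']$ is continuous in $T'$ and equals $\|w_0\|_*$ at $T'=0$. So it suffices to show that $\|\bw\|_Z\le1$ implies $\|\bw\|_Z\le\frac12$.

Proposition \ref{prop:G}(a) gives $[w]\lesssim K^{-\ep}$. With $\Psi(t')=\int_{t'}^t\wt F_M$, equation \eqref{eq:r} gives
\[\wt r_M(t)=e^{-tA}\Psi(0)+\int_0^tAe^{-(t-t')A}\Psi(t')\,dt'.\]
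By Proposition \ref{prop:F},
\[\|r_M\|\lesssim KM^{\nu-2\ep-2j}+M^{-\la-\frac19}\lesssim M^{-\la-2\ep}.\]
For $h=|t-t'|\le M^{-2j}$, integrating \eqref{eq:r} now gives
\[\|\wt r_M(t)-\wt r_M(t')\|\lesssim hM^j+h^{\frac38}M^{\frac{3d}8-\la-\frac19}\lesssim h^{\frac38}M^{-\frac12-\ep}.\]
For larger $h$, the final bound follows from the bound for $\|r_M\|$. Hence $[r]\lesssim K^{-\ep}$.

We have $A\wt r=\wt F-\pt\wt r$ and $N_*\ge K^2$. So Proposition \ref{prop:G}(b) holds for $Ar$, and thus for $G$. On the block $M$ we have $|\pt\Theta_k|\lesssim K^2M+M^{1+2\de}$. This is $O_K(M^2)$ always, and $O(M^2)$ for $M>N_*$. Integrating by parts on intervals of length $M^{-2}$, we find
\[\|\zeta_M\|\lesssim(1+T)a_M,\qquad\text{with $a_M$ as in \eqref{eq:aM}}.\]
In particular $\|P_{>N_*}\zeta\|_X\lesssim(1+T)K^{-\ep}$. With \eqref{eq:zeta} and Proposition \ref{prop:energy}, this gives $\|w\|_*\le\frac14$. Finally,
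\[|g|\lesssim N_*^{2\de}+\sum_{M>N_*}M^{\la-2j}\|\zeta_M\|\lesssim K.\]
So $\|\bw\|_Z\le\frac12$.
\end{proof}

Apply the estimates for $[w]$ and $[r]$ to the difference of two such solutions, and absorb the terms with the factor $K^{-\ep}$. On every interval $[0,t]\subset[0,T]$ we get
\begin{equation}\label{eq:lip}
\|\bw-\bw'\|_Z\lesssim\sup\|w-w'\|_*+K^{-2}\sup|g-g'|.
\end{equation}

\begin{proposition}\label{prop:conv}
Let $w_0^n$ be smooth data as in Proposition \ref{prop:apriori} that form a Cauchy sequence in $X$. Then $\bw^n$ is Cauchy in $Z$.
\end{proposition}

\begin{proof}
Constants may now depend on $K$ and $T$. All upper limits are taken as $n,n'\to\infty$. Put
\[E(t)=\limsup\ \sup_{[0,t]}\|\zeta^n-\zeta^{n'}\|_{-\nu}<\infty.\]
By \eqref{eq:theta} and Lemma \ref{lem:m3}(a), both $g(t)$ and $\pt\Theta_k(t)-\pt\Theta_k(0)$ have the form
\[\sum_lc_l\big(2\operatorname{Re}\big(\overline{\wh w_0(l)}\,\wh\zeta(l)\big)+|\wh\zeta(l)|^2\big),\qquad|c_l|\lesssim\bra l^{1-2j}=\bra l^{-\la-\nu},\]
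uniformly in $k$. For each $k$, $\pt\Theta_k^n(0)=\theta_k(w_0^n)$ converges by Lemma \ref{lem:m3}(c). Hence
\begin{equation}\label{eq:phase}
\limsup\ \sup_{[0,t]}\big(|g^n-g^{n'}|+|\pt\Theta^n_k-\pt\Theta_k^{n'}|+|\Theta^n_k-\Theta_k^{n'}|\big)\le CE(t),
\end{equation}
with $C$ independent of $k$. The high frequency tails of $w_0^n+\zeta^n$ are uniformly small in $X$. So \eqref{eq:zeta}, \eqref{eq:lip} and \eqref{eq:phase} give
\begin{equation}\label{eq:ZE}
\limsup\|\bw^n-\bw^{n'}\|_{Z([0,t])}\le CE(t).
\end{equation}

Suppose that $E(t_0)=0$, and let $t=t_0+h\le T$ with $h\le1$. On $[t_0,t]$ write
\[\pt(\zeta^n-\zeta^{n'})=e^{-i\Theta^n}(\wt G^n-\wt G^{n'})+(e^{-i\Theta^n}-e^{-i\Theta^{n'}})\wt G^{n'}.\]
We bound the integral of its block $M$ in two ways, using \eqref{eq:phase} and \eqref{eq:ZE}. The argument used for $\zeta_M$ gives the upper limit $CM^{\nu-\ep}E(t)$. Proposition \ref{prop:G}(a), with $N\sim\max(M,h^{-1/d})$, and one integration by parts give $C_Mh^{1/2}E(t)$, because $\La(M,N)\lesssim N^{d/2}$. The tails in $M$ are uniformly small, so
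\[E(t)\le E(t)\sum_M\min(CM^{-\ep},C_Mh^{\frac12}).\]
The sum is less than $1$ for small $h$, independently of $t_0$. Then $E(t)=0$. After finitely many steps $E(T)=0$, and \eqref{eq:ZE} completes the proof.
\end{proof}

It remains to convert the initial data.

\begin{lemma}\label{lem:data}
Let $f$ be smooth with $1+\|f\|_X^2+\|\mathcal N(f)\|_{H^{-1}}\le D$, and let $K\ge CD^C$. Then there is a smooth $w_0=f-\eta$ with
\[w_0+B(w_0,w_0)=f,\qquad\|w_0\|_*\le\tfrac18.\]
The function $\eta\in H^{-3/2}$ is a Lipschitz function of $(f,\mathcal N(f))\in X\times H^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, the multiplier of $B(f,f)-d^{-1}\mathcal N(f)$ is $O(|k_1k_2|^{-j}\min(1,M/N_1))$. So its block $M$ has norm $\lessapprox M^{1/2+2\de}\|f\|_X^2$, and $\|B(f,f)\|_{-3/2}\lesssim D$. The same argument bounds differences. By \eqref{eq:B1}, the map
\[\eta\mapsto B(f,f)-2B(f,\eta)+B(\eta,\eta)\]
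is a contraction on a ball $\|\eta\|_{-3/2}\le CD$. Its fixed point is smooth by \eqref{eq:B2}. Finally, $\|f\|_*+\|\eta\|_*\lesssim K^{-c}D$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Take $X=H^{-j}$. The maps $\mathcal N:X\to H^{-1}$ and $\Gamma:X\to\R$ are bounded and quadratic. Let smooth $f_n$ converge in $H^s$, and fix
\[K\sim(2+T+\sup_n\|f_n\|_{H^{-j}})^C.\]
By Lemma \ref{lem:data} and \eqref{eq:B2}, the data $w_0^n$ converge in $H^s$. By Proposition \ref{prop:conv}, $\bw^n$ is Cauchy in $Z$.

We claim that, for integers $0\le p\le s+j$, the sequences $\zeta^n$ and $r^n$ are bounded in $C([0,T];H^{p-\nu})$. For $p=0$ this is Proposition \ref{prop:apriori}. Since $-\nu=1-j+\de$, the claim for $p-1$ and \eqref{eq:zeta} bound $\px^pw^n$ in $X$. Apply $\px^p$ to \eqref{eq:w} and \eqref{eq:r}, and use the Leibniz rule in the multilinear estimates. The terms in which all derivatives fall on one factor contribute at most $CK^{-\ep}\|(\px^pw^n,\px^pr^n,0)\|_Z$ to $[\px^pw^n]+[\px^pr^n]$, with $C$ independent of $p$. They can be absorbed. The other terms involve $Z$ norms of lower derivatives. By induction, $(\px^pw^n,\px^pr^n,0)$ is bounded in $Z$. The estimate for $\zeta_M$, applied to $\px^p\zeta^n$, then proves the claim.

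For $p=\lfloor s+j\rfloor$ we have $p-\nu>s$. By \eqref{eq:zeta}, $w^n$ and $r^n$ have uniformly small tails in $H^s$. So they converge in $C([0,T];H^s)$, and by \eqref{eq:B2} so does $w^n+B(w^n,w^n)+r^n$. The solution of \eqref{eq:norm} is the translate of this function with the convergent speed $\beta\Gamma(w_0^n)$. Hence it converges too.

This holds for every convergent sequence of smooth data, so the solution map has a continuous extension to $H^s$. The polynomial bound follows from $\|\bw\|_Z\le1$, \eqref{eq:B2} and the choice of $K$.
\end{proof}

\section{Renormalization and ill-posedness below $H^{-j}$}\label{sec:below}

\begin{proof}[Proof of Theorem \ref{thm:ren}]
Take $X=\mathcal F^\gamma$, and fix $K$ large enough for Lemma \ref{lem:data} and Proposition \ref{prop:apriori}. Constants may depend on $K$ and $T$. By Proposition \ref{prop:conv}, $w^n$ and $r^n$ converge in $C([0,T];H^{-\la})$. Since $\eta^n$ converges in $H^{-3/2}$, the difference
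\[\beta\Gamma(w_0^n)-\frac\beta d\sum_{k\ne0}k^{-2j}|\wh f_n(k)|^2\]
converges. In the normalization \eqref{eq:kdv}, the subtracted term is $v(f_n)$. So it suffices to prove that $q^n=B(w^n,w^n)$ converges in $L^2([0,T];H^{-\la})$.

Let $q^n_{N,k}$ be the part of $\sum_lb(l,k-l)\wh w^n(l)\wh w^n(k-l)$ with $l$ in the block $N$. Each such function converges uniformly in $t$. The blocks $N\lesssim\bra k$ contribute $O(\bra k^{2\de})$ in total. For $N\gg\bra k$, expand $|q^n_{N,k}|^2$ as a sum over $l$ and $l'$. The terms with $l'\in\{l,k-l\}$ contribute $O(N^{1-4\gamma})$. The others form a piece with $\cS\lesssim N^{4\de}$ and $|\Om|\gtrsim N^{2j-1}$. By \eqref{eq:avg},
\[\int_0^T|q^n_{N,k}|^2\,dt\lesssim N^{1-4\gamma}+N^{3-2j+7\de}.\]
Both exponents are negative, so dominated convergence in $N$ and $k$ applies. Interlacing two sequences proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}{\rm(a)}]
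Fix $\gamma\in(\frac12-\de,\alpha)$. Almost surely $f_n$ converges in $\mathcal F^\gamma$. The sequence $\mathcal N(f_n)$ is an $H^{-1}$-valued martingale. Each of its Fourier coefficients has second moment $O(\sum_{l\ge1}l^{-4\alpha})=O(1)$, so it converges almost surely. Hence the preceding proof applies. To obtain uniform convergence in time, it suffices to show that almost surely
\begin{equation}\label{eq:unif}
\sup_n\sup_{t\le T}|q^n_{N,k}(t)|\lesssim\bra kN^{-a}\qquad(N\gg\bra k),
\end{equation}
where $a=\gamma-\frac14>0$ and the constant is random.

In \eqref{eq:zeta} we have $w^n_0+\zeta^n=f_n+(\zeta^n-\eta^n)$, and the last term is bounded in $H^{-\nu}$. Dropping it changes $q^n_{N,k}$ by $O(N^{-1})$. Put
\[\varphi_l=\theta^0_l(w^n)-\theta_l^0(f_n),\qquad D_l=\bra l^{1-2j}\big||\wh w^n(l)|^2-|\wh f_n(l)|^2\big|.\]
Then $\sum D_l\lesssim1$. Since $\tau$ is an odd symbol, \eqref{eq:theta} gives
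\[|\varphi_l+\varphi_{k-l}|\lesssim|k|/N+D_l+D_{k-l}\qquad(|l|\sim N).\]
Each summand of $q^n_{N,k}$ is $O(N^{-2\gamma})$. So dropping $\varphi$ from the phases costs $O(\bra kN^{-2\gamma})$. Up to a factor of modulus one, we are left with
\[\Sigma(t)=\sum_{N/2<|l|\le N}b(l,k-l)\wh f_n(l)\wh f_n(k-l)\,e^{it(l^d+(k-l)^d+\theta_l(f_n)+\theta_{k-l}(f_n))}.\]

Condition on all the moduli $|\xi_l|$. The frequencies in $t$ are then deterministic and $O(N^d)$. The products $\xi_l\xi_{k-l}$ with $l>0$ have independent uniform arguments, and so do those with $l<0$. By Hoeffding's inequality, $|\Sigma(t)|>N^{-a}$ has conditional probability $O(e^{-cN^{2a}})$. Take a union bound over $|k|\le N$, $n\le N^5$ and an $N^{-d-2}$-net of times, and apply the Borel--Cantelli lemma. This proves \eqref{eq:unif} for $n\le N^5$. For larger $n$, Lemma \ref{lem:m3}(c) shows that the frequencies differ by $O(N^{-4})$ from those for $n=N^5$. So \eqref{eq:unif} holds for all $n$. Only countably many $K$ and $T$ are needed.
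\end{proof}

The negative results come from the high-to-low transfer in the second iterate, as in \cite{BT}.

\begin{lemma}\label{lem:short}
Let $u$ solve \eqref{eq:norm}, with data a mean-zero trigonometric polynomial $f$ of degree at most $n$. Then, with $\Om_l=\Om(l,1-l)\sim l^{2j}$,
\[e^{-it}\wh u(t,1)=\wh f(1)+2\sum_{l=2}^n\frac{e^{it\Om_l}-1}{\Om_l}\wh f(l)\wh f(1-l)+O(t^2n^{\frac32}\|f\|^3).\]
\end{lemma}

\begin{proof}
Let $z=e^{tL}f$, so that $\|u\|=\|z\|=\|f\|$. The $L^2$ energy estimate gives
\[\pt\|u-z\|\lesssim\|\px z\|_{L^\infty}\|f\|\lesssim n^{\frac32}\|f\|^2.\]
Hence every Fourier coefficient of $u^2-z^2$ is $O(tn^{3/2}\|f\|^3)$. Insert this into Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
The Galilean transformation preserves $|\wh u(t,1)|$. By a diagonal argument, we may therefore take $f$ to be a mean-zero trigonometric polynomial. Let $0<a<\min(-j-s,\frac14)$, and put
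\[f_n=f+n^{j+a}(\cos nx+\cos(n-1)x),\qquad t_n=\pi/\Om_n.\]
Then $f_n\to f$ in $H^s$. In Lemma \ref{lem:short}, the term $l=n$ has size $\sim n^{2a}$, and all other terms are $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}{\rm(b)}]
Put $T_n=n^{-2j+2\alpha-3/8}$. With probability tending to one, $\|f_n\|\le n^{j+1/2-\alpha}\log n$. On this event the error in Lemma \ref{lem:short} is $O(n^{9/4+\alpha-j}\log^3n)=o(1)$ for $t\le T_n$. The second moment of the sum in that lemma, averaged over $t\in[0,T_n]$, is comparable to
\[\sum_{l=2}^nl^{-4\alpha}\min(1,T_nl^{2j})^2.\]
This is $\gtrsim\log n$ if $\alpha=\frac14$, and $\gtrsim\min(n^{1-4\alpha},n^{1/4})$ if $\alpha<\frac14$. Choose $t_n\le T_n$ at which the second moment tends to infinity.

By the Carbery--Wright inequality \cite{CW}, a nonzero real quadratic polynomial $P$ in Gaussian variables satisfies $\mathbb P(|P|\le h\|P\|_{L^2})\le Ch^{1/2}$, with an absolute constant $C$. Applying it to the real or the imaginary part of the sum, we see that $|\wh u_n(t_n,1)|\to\infty$ in probability. A subsequence then diverges almost surely.
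\end{proof}

\end{document}
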